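\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\e}{\mathrm{e}}

\title{A Pairing Proof for the Secretary Problem with Additive Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the secretary problem, the best possible competitive ratio is $1/\e$. Braun and Sarkar (NeurIPS 2024) showed that one extra number changes this. Given the gap between the highest and the $k$-th highest weight, a threshold algorithm with waiting time $\tau=1-(k+1)^{-1/k}$ has ratio at least $\max(0.4,(1-\tau)/2)$. Their proof distinguishes large from small gaps, derives three lower bounds, and compares these numerically over ranges of $k$.

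We give a short proof that treats all gaps and all $k$ at once. Pairing up the weights that pass the threshold shows that the same algorithm, with the same waiting time, has ratio at least $(1-\tau^2)/2$. This exceeds both terms of the maximum. As a by-product, we determine the exact ratio of the algorithm for every waiting time.
\end{abstract}

\section{Introduction}

In the secretary problem, $n$ elements with unknown weights $w_1\ge\dots\ge w_n\ge0$ arrive in random order, and one of them may be accepted at the moment it arrives. The classical rule of Lindley~\cite{Lin61} and Dynkin~\cite{Dyn63} earns at least $w_1/\e$ in expectation, and the constant is optimal.

Braun and Sarkar~\cite{BS24} give the algorithm one \emph{additive gap} $c=w_1-w_k$ in advance. Their algorithm waits until time $\tau$ and then takes the first element that beats everything seen while waiting and has weight at least $c$. Their main theorem \cite[Theorem~4]{BS24} states that for $\tau=1-(k+1)^{-1/k}$, the competitive ratio is at least
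\[
\max\left(0.4,\ \tfrac12(k+1)^{-1/k}\right).
\]
Their proof depends on whether $w_k<w_1/2$. If so, one bound suffices. If not, two more are needed: a geometric sum for large $k$, and for small $k$ a comparison with the classical rule, whose probabilities of selecting $w_1$ and $w_2$ are found by integration. The constant $0.4$ then comes from minimizing the first bound over $k$ and evaluating the other two on the ranges $k\ge12$ and $2\le k\le11$. This suggests a question:

\medskip
\emph{Is there one reason why the gap helps, whatever its size and whatever its index?}

\subsection{Our Results and Techniques}

In Section~\ref{sec:main} we prove the theorem of Braun and Sarkar through a single, slightly stronger bound.

\begin{theorem*}[Theorem~\ref{thm:main}, simplified form]
With $\tau=1-(k+1)^{-1/k}$, the algorithm earns at least $\frac12(1-\tau^2)\,w_1$ in expectation.
\end{theorem*}

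The reason is the identity $w_k+c=w_1$. The algorithm picks uniformly among the elements that pass its threshold, and all of these weigh at least $c$. If there are at most $2k$ of them, pair the best with the worst, the second best with the second worst, and so on. Each pair contains one of the top $k$ elements, so it weighs at least $w_k+c=w_1$. The average weight is therefore at least $w_1/2$. The surplus earned when only one or two elements pass more than pays for the rare event that over $2k$ do.

The proof needs no case distinction on the gap or on $k$, no comparison with another algorithm, and no calculus. Section~\ref{sec:tight}, which the proof does not use, adds the following.

\begin{theorem*}[Theorem~\ref{thm:tight} and Corollary~\ref{cor:unknown}, simplified form]
For every waiting time, the worst case is one of two explicit families of instances. With $\tau=0.3$, the algorithm is $0.512$-competitive without knowing $k$.
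\end{theorem*}

\subsection{Additional Related Work}

\emph{Origin of the ingredients.} The model, the algorithm and the waiting time are from~\cite{BS24}, which contains the only earlier proof of the theorem that we know. Independent arrival times were used by Bruss~\cite{Bru84}. Conditioning on the rank of the best element seen while waiting, as in our Lemma~\ref{lem:uniform}, is standard in that model and also appears in \cite[Lemma~2(i)]{BS24}. The case distinction of~\cite{BS24} rests on the fact that one of $w_k$ and $c$ is at least $w_1/2$. Our new step is to add these two lower bounds, applied to different elements, instead of choosing between them.

\emph{Other predictions.} The secretary problem has also been studied with a prediction of the largest weight~\cite{AGKK20}, with signals about the elements~\cite{DLPV21}, and with predictions of all weights~\cite{FY24}. For recent optimal or nearly optimal trade-offs between consistency and robustness with predicted weights, see~\cite{BCGY26,CT26}. We use no result from these papers.

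\section{Preliminaries}\label{sec:prelim}

Element $i\in\{1,\dots,n\}$ has weight $w_i$, where $w_1\ge\dots\ge w_n\ge0$, and arrives at time $t_i$. The times are independent and uniform on $[0,1]$. The algorithm is given $c=w_1-w_k$ for some $2\le k\le n$. We write $\ALG$ for the accepted weight, with $\ALG=0$ if nothing is accepted. An algorithm is \emph{$\alpha$-competitive} if $\Ex{\ALG}\ge\alpha w_1$ on every instance. The average of the top $r$ weights is
\[
\bar w_r=\frac{w_1+\dots+w_r}{r}.
\]

As usual, ties between elements are broken by a fixed order, and we number the elements accordingly. Thus $i$ \emph{beats} $i'$ exactly when $i<i'$. The proof in~\cite{BS24} uses this convention implicitly, and Example~\ref{ex:ties} shows that the theorem fails if ties are not broken.

\section{Using an Exact Gap}\label{sec:main}

We analyze the algorithm of Braun and Sarkar.

\begin{algorithm}[H]
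\caption{Threshold algorithm with additive gap~\cite{BS24}}
\label{alg:gap}
\begin{algorithmic}
\STATE \textbf{Input:} gap $c$, waiting time $\tau\in(0,1)$
\STATE Reject all elements that arrive by time $\tau$. Call them the \emph{sample}.
\STATE Accept the first later element that beats every sampled element and has weight at least $c$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $2\le k\le n$, $c=w_1-w_k$ and $\tau=1-(k+1)^{-1/k}$. Then Algorithm~\ref{alg:gap} satisfies
\[
\Ex{\ALG}\ \ge\ \frac{1-\tau^2}{2}\,w_1\ \ge\ \max\left(0.4,\ \tfrac12(k+1)^{-1/k}\right)w_1 .
\]
\end{theorem}

Write $q=1-\tau$. Let $m$ be the number of elements of weight at least $c$; since $w_1\ge c$, we have $m\ge1$. Extend the arrival times by independent uniform dummy times $t_{n+1},t_{n+2},\dots$, and let $N+1$ be the smallest index with $t_{N+1}\le\tau$. Then
\[
\Pr{N=j}=\tau q^j\qquad\text{and}\qquad\Pr{N\ge j}=q^j\qquad(j\ge0).
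\]

Two lemmas, valid for any waiting time, give the theorem. The first says that the algorithm earns an average of top weights.

\begin{lemma}\label{lem:uniform}
For every $j\ge1$, we have $\Ex{\ALG\mid N=j}=\bar w_{\min(j,m)}$.
\end{lemma}

The second bounds these averages.

\begin{lemma}\label{lem:pair}
Let $1\le r\le m$. If $r\le2k$, then $\bar w_r\ge\frac12w_1$. If $r\le2$, then $\bar w_r\ge\frac34w_1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
The event $N=j$ says that $t_1,\dots,t_j>\tau\ge t_{j+1}$. The best sampled element is then $j+1$, unless $j\ge n$ and the sample is empty. Either way, the elements that pass both tests of the algorithm are exactly $1,\dots,\min(j,m)$. Given $N=j$, their arrival times are independent and uniform on $(\tau,1]$, so each is equally likely to come first.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
If $i,i'\le m$ and at least one of the two indices is at most $k$, then
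\begin{equation}\label{eq:pair}
w_i+w_{i'}\ \ge\ w_k+c\ =\ w_1 .
\end{equation}
For $r\le2k$, this applies to $i'=r+1-i$ for each $i=1,\dots,r$. Summing over $i$ gives $2r\bar w_r\ge rw_1$. The second claim is trivial for $r=1$. For $r=2$, taking $i=i'=2$ in~\eqref{eq:pair} gives $w_2\ge\frac12w_1$, so $\bar w_2\ge\frac34w_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the lemmas, $\Ex{\ALG\mid N}$ is at least $\frac12w_1$ when $1\le N\le2k$. We gain a further $\frac12w_1$ when $N=1$ and a further $\frac14w_1$ when $N=2$. Hence
\begin{equation}\label{eq:sum}
\Ex{\ALG}\ \ge\ \left(\frac{q-q^{2k+1}}{2}+\frac{\tau q}{2}+\frac{\tau q^2}{4}\right)w_1
\ =\ \left(\frac{1-\tau^2}{2}+\frac q4\left(\tau q-2q^{2k}\right)\right)w_1 .
\end{equation}
Our waiting time satisfies $q^k=\frac1{k+1}$, and therefore
\[
\frac1{k+1}\ \le\ \tau\ <\ \frac37 .
\]
The left inequality is Bernoulli's inequality $q^k\ge1-k\tau$, rearranged. The right one holds because $(k+1)^2\le3^k$ for $k\ge2$, so that $q^2\ge\frac13>(\frac47)^2$. Since $x(1-x)$ increases on $[0,\frac12]$, we get
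\[
\tau q\ \ge\ \frac{k}{(k+1)^2}\ =\ kq^{2k}\ \ge\ 2q^{2k}.
\]
So \eqref{eq:sum} gives $\Ex{\ALG}\ge\frac12(1-\tau^2)w_1$. Finally, $\frac12(1-\tau^2)$ exceeds both $\frac12(1-\frac9{49})=\frac{20}{49}>0.4$ and $\frac12(1-\tau)=\frac12(k+1)^{-1/k}$.
\end{proof}

Inequality~\eqref{eq:sum} holds for every waiting time, so it also covers an algorithm that is not told $k$. With $\tau=\frac13$ and $q^{2k}\le q^4$, it gives a ratio of at least $\frac{101}{243}>0.4$.

We end the section by explaining the convention on ties.

\begin{example}\label{ex:ties}
Suppose that merely equalling the best sampled weight always counted as beating it. Take $k=2$, so $q=1/\sqrt3$, and weights $(1,\,0.9,\,0.1,\dots,0.1)$, so $c=0.1$. The algorithm earns $0$ if $N=0$ and $1$ if $N=1$. If $N\ge2$, it accepts the first arrival after time $\tau$, which has weight $0.1$ with probability tending to one as $n\to\infty$. Thus $\Ex{\ALG}$ would tend to $\tau q+0.1q^2<0.28$.
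\end{example}

\section{Tight Guarantees for Every Waiting Time}\label{sec:tight}

Lemma~\ref{lem:uniform} also identifies the worst instances for Algorithm~\ref{alg:gap}.

\begin{theorem}\label{thm:tight}
Fix $k\ge2$ and $\tau\in(0,1)$, and define
\[
A_k=\sum_{j\ge1}\tau(1-\tau)^j\min\left(1,\frac kj\right)
\qquad\text{and}\qquad
B=\frac12\left(1-\tau+\tau\ln\frac1\tau\right).
\]
For Algorithm~\ref{alg:gap} with $c=w_1-w_k$, the infimum of $\Ex{\ALG}/w_1$ over all instances with $n\ge k$ and $w_1>0$ equals $\min(A_k,B)$.
\end{theorem}

\begin{proof}
For $x\in[0,\frac12]$, consider the non-increasing sequence
\[
v=(1,\ \underbrace{1-x,\dots,1-x}_{k-1\text{ terms}},\ x,\ x,\ \dots).
\]
Let $\bar v_j$ be the average of its first $j$ terms, and put $F(x)=\sum_{j\ge1}\tau q^j\bar v_j$. The function $F$ is affine. At $x=0$ we have $\bar v_j=\min(1,k/j)$, so $F(0)=A_k$. At $x=\frac12$ we have $\bar v_j=\frac12+\frac1{2j}$, so $F(\frac12)=B$, using $\sum_{j\ge1}q^j/j=\ln(1/\tau)$.

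Given an instance, scale it so that $w_1=1$ and set $x=\min(c,\frac12)$. Every $i\le m$ has $w_i\ge c\ge x$. If also $i\le k$, then $w_i\ge\max(c,1-c)\ge1-x$. Thus $w_i\ge v_i$ for all $i\le m$, and so
\[
\bar w_{\min(j,m)}\ \ge\ \bar v_{\min(j,m)}\ \ge\ \bar v_j\qquad(j\ge1).
\]
By Lemma~\ref{lem:uniform}, $\Ex{\ALG}\ge F(x)\ge\min(A_k,B)$.

Conversely, for $x\in\{0,\frac12\}$, the first $n$ terms of $v$ form an instance with $c=x$ and $m=n$. On this instance, Lemma~\ref{lem:uniform} gives $\Ex{\ALG}\le F(x)+\Pr{N>n}$, which tends to $F(x)$ as $n\to\infty$.
\end{proof}

In particular, we recover and sharpen \cite[Corollary~1]{BS24}, which gives the ratio $0.4$ for $\tau=0.2$.

\begin{corollary}\label{cor:unknown}
For every $k\ge2$, Algorithm~\ref{alg:gap} is $0.48$-competitive with $\tau=0.2$, is $\frac12$-competitive with $\tau=1/\e$, and is $0.512$-competitive with $\tau=0.3$.
\end{corollary}

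\begin{proof}
We have $A_k\ge A_2=2\tau\ln(1/\tau)-\tau(1-\tau)$. For $\tau=0.2$, we get $A_2>0.48$ and $B>0.56$. For $\tau=1/\e$, we get $A_2=\e^{-1}+\e^{-2}>\frac12$ and $B=\frac12$. For $\tau=0.3$, we get $A_2>0.512$ and $B>0.53$.
\end{proof}

\section{Conclusion and Future Directions}

Large and small gaps help for the same reason: an element among the top $k$ and an element of weight at least $c$ together weigh at least $w_1$. This fact and one geometric distribution prove the theorem of Braun and Sarkar.

Theorem~\ref{thm:tight} settles the performance of their algorithm, but other algorithms may do better. For $k=2$, they point to an upper bound of about $0.5736$ from the problem of selecting one of the two best elements. What is the optimal ratio for each $k$? We have also considered only exact gaps. It would be interesting to know whether pairing improves the robustness-consistency trade-off of~\cite{BS24}.

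\end{document}
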